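\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\hypersetup{colorlinks = true, citecolor = red}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\N}{{\mathcal N}}

\begin{document}
\title{Non-Bipartite Boundary Measurements\\ Beyond Double Dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a graph with positive edge weights and $n$ boundary vertices. Its \emph{boundary measurement} assigns to a set $S$ of boundary vertices the total weight of the dimer covers which use exactly $S$. When $G$ is planar these numbers are Pfaffians, and their pairwise products obey the inequalities of the double-dimer model. In the bipartite case Postnikov's theorem gives a converse.

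We show that in general the two conditions, even taken together, do not suffice. We give a $6\times6$ skew-symmetric matrix whose Pfaffians are nonnegative and satisfy every double-dimer inequality, but are not the boundary measurement of any graph, planar or not. In particular McQuillan's question, whether every windable function has a matchings circuit, has a negative answer even for functions satisfying the matchgate identities.

The obstruction is a rigidity theorem. The four vanishing Pfaffians of our matrix force a pentagonal structure on the graph, and a pentagon always makes a fifth Pfaffian vanish.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{dimer cover} of a graph with boundary is a matching which covers every internal vertex. Adding the weights of the covers which use a given set $S$ of boundary vertices, we get a function $Z(S)$, the \emph{boundary measurement}. For planar bipartite graphs the possible functions are known completely. They are the Pl\"ucker coordinates of points of the totally nonnegative Grassmannian, and Postnikov proved that every such point occurs \cite{Postnikov, PSW, Lam}.

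Without bipartiteness, two necessary conditions have been studied. The first is algebraic. By the method of Kasteleyn \cite{Kast}, the boundary measurement of a planar graph consists of the Pfaffians of a skew-symmetric matrix. Speyer \cite{Speyer} pointed out that this produces many matrices with nonnegative Pfaffians, and suggested looking for Pfaffian analogues of the classical theory of total nonnegativity. If edge weights of both signs are allowed, the Pfaffian relations (or \emph{matchgate identities}) are also sufficient \cite{CaiGorenstein}.

The second condition comes from superposing two dimer covers and exchanging them along a path, as in \cite{Kuo, KenyonWilson, Lam}. It says that the products $Z(S)Z(T)$ lie in a certain polyhedral cone. For graphs which need not be planar, McQuillan \cite{McQuillan} called this property \emph{windability}. He asked whether it characterizes the functions which come from matchings, and proved that it does for three boundary vertices. The case of four boundary vertices is treated in \cite{CaiLiu}. For a planar graph the paths cannot cross, so that the cone is smaller. We call the resulting condition \emph{double-dimer positivity}.

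We show here that a function can meet all these requirements at once and still not come from any graph. See Theorem \ref{main} below. The function is explicit and has six boundary vertices. It is Pfaffian and double-dimer positive, and we do not assume that the graph is planar or bound its size. So both converses fail, and neither is repaired by adding the hypothesis of the other. See Corollary \ref{windcor} for the form relevant to McQuillan's question.

Since the function passes every test made by exchanging paths between two covers, the proof has to use the structure of the whole graph. Our tool is the Gallai--Edmonds decomposition. We show that one of its odd components must act on the boundary as a pentagon does, and that all components which do so single out the same boundary vertex. This gives a list of the sets on which the boundary measurement can be nonzero (Theorem \ref{rigid}), and our function, which has six-fold symmetry, is not on the list.

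Two other notions of positivity for skew-symmetric matrices should be distinguished from ours. Lam and Pylyavskyy \cite{LamPyl} consider Pfaffians counting nonintersecting directed paths, and observe with a $4\times4$ example that nonnegative Pfaffians do not characterize these. Positivity in the sense of Lusztig is studied in \cite{BCE}.

\section{Boundary Measurements and Double Dimers}

In this section we fix notation and state the two necessary conditions. Background can be found in \cite{Speyer, McQuillan}.

\subsection{Graphs with boundary}

Let $G$ be a finite graph, with multiple edges allowed and with positive edge weights. Some of its vertices are \emph{boundary vertices}, labelled by $[n]=\{1,\dots,n\}$, and the others are \emph{internal}. A \emph{dimer cover}, or just \emph{cover}, is a set $M$ of disjoint edges which covers all internal vertices. Let $\partial M$ be the set of boundary vertices it covers, and $w(M)$ the product of its edge weights. The boundary measurement is
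\[ Z(S)=\sum_{\partial M=S}w(M),\qquad S\subset[n]. \]
A set $S$ is \emph{feasible} if $Z(S)>0$. All feasible sets have the same parity, which in this paper is always even.

We think of $1,\dots,n$ as points on a circle, so that two disjoint pairs either cross or do not. We say that $G$ is \emph{planar} if it is embedded in the disk with its boundary vertices at these points.

\subsection{Pfaffians}

For a skew-symmetric matrix $Y$, let $\Pf_S(Y)$ be the Pfaffian of the principal submatrix indexed by $S$. It is $1$ when $S=\emptyset$ and $0$ when $|S|$ is odd. If $G$ is planar and $Z(\emptyset)=1$, then $Z(S)=\Pf_S(Y)$ for some $Y$ \cite[Theorem 6]{Speyer}.

We only need the shortest of the relations between Pfaffians. Let $f$ be a function on subsets of $[n]$, let $Q=\{a<b<c<d\}$, and let $S_0$ be a set of odd size. For $i\in Q$ put
\begin{equation}\label{pi}
p_i=f(S_0\sd \{i\})\,f(S_0\sd Q\sd \{i\}),
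\end{equation}
where $\sd$ is symmetric difference. The eight sets appearing in these four products are all the even sets which agree with $S_0$ outside $Q$. If $f(S)=\Pf_S(Y)$, then for all $Q$ and $S_0$ we have the \emph{four-term relation} \cite{DressWenzel}
\begin{equation}\label{wick}
p_a+p_c=p_b+p_d.
\end{equation}

\subsection{Double dimers}

Let $M,M'$ be covers with boundaries $S,T$. Then $M\sd M'$ is a disjoint union of cycles and paths, and the paths define a pairing $\pi$ of $S\sd T$. Let $Z(S,T;\pi)$ be the sum of $w(M)w(M')$ over the ordered pairs with pairing $\pi$. Exchanging $M$ and $M'$ along one path preserves both $\pi$ and the weight. Therefore
\begin{equation}\label{dd}
\begin{aligned}
Z(S)Z(T)&=\sum_\pi Z(S,T;\pi),\\
Z(S,T;\pi)&=Z(S\sd e,T\sd e;\pi)\qquad\text{for each pair }e\in\pi.
\end{aligned}
\end{equation}
If $G$ is planar, only noncrossing pairings occur.

A function $f\ge0$ is \emph{double-dimer positive} if there are numbers $f(S,T;\pi)\ge0$, indexed by the noncrossing pairings $\pi$ of $S\sd T$, which satisfy (\ref{dd}) with $f$ in place of $Z$. Equivalently, the products $f(S)f(T)$ satisfy every linear inequality implied by (\ref{dd}) for noncrossing pairings.

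The next lemma lets us detect planar behavior in a graph which is not assumed to be planar.

\begin{lemma}\label{nocross}
Let $G$ be any graph, and define $p_i$ by \emph{(\ref{pi})} with $f=Z$. Suppose that \emph{(\ref{wick})} holds and that some $p_i$ is zero. If two covers satisfy $\partial M\sd\partial M'=Q$ and $\partial M\setminus Q=S_0\setminus Q$, then their pairing is noncrossing.
\end{lemma}

\begin{proof}
For distinct $i,j\in Q$ let $W_{ij}=Z(S_0\sd\{i\},S_0\sd Q\sd\{i\};\pi)$, where $\pi$ is the pairing of $Q$ containing $\{i,j\}$. By (\ref{dd}) we have $W_{ij}=W_{ji}$ and $p_i=\sum_{j\ne i}W_{ij}$. Hence
\[ p_a+p_c-p_b-p_d=2W_{ac}-2W_{bd}, \]
and so $W_{ac}=W_{bd}$. One of these two numbers is a summand of the vanishing $p_i$, so both are zero. A pair of covers as in the statement with crossing pairing would contribute, in one order or the other, to $W_{ac}$ or $W_{bd}$.
\end{proof}

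\section{The Octahedral Function}

From now on $n=6$, and boundary vertices are taken modulo $6$. A pair is a \emph{side} $\{i,i+1\}$, a \emph{short diagonal} $\{i,i+2\}$, or a \emph{diameter} $\{i,i+3\}$.

\subsection{Definition}

Let $F(S)=\Pf_S(Y)$, where
\[ Y=\begin{pmatrix}
0&\sqrt3&1&0&1&\sqrt3\\
-\sqrt3&0&\sqrt3&1&0&1\\
-1&-\sqrt3&0&\sqrt3&1&0\\
0&-1&-\sqrt3&0&\sqrt3&1\\
-1&0&-1&-\sqrt3&0&\sqrt3\\
-\sqrt3&-1&0&-1&-\sqrt3&0
\end{pmatrix}. \]
The nonzero entries form the edge graph of an octahedron. A $4\times4$ Pfaffian is the sum of the terms for the two noncrossing pairings minus the term for the crossing one, so its value is invariant under rotation. We find
\[ F(1234)=3-1,\qquad F(1235)=\sqrt3+\sqrt3,\qquad F(1245)=3+1. \]
Expanding along the first row gives $F([6])=2\sqrt3-2\sqrt3+0-2\sqrt3+2\sqrt3=0$. Thus the values of $F$ on even sets are as follows.
\begin{center}
\begin{tabular}{c|cccc}
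$S$ & $\emptyset$ & side & short diagonal & diameter\\ \hline
$F(S)$ & $1$ & $\sqrt3$ & $1$ & $0$\\
$F([6]\setminus S)$ & $0$ & $2$ & $2\sqrt3$ & $4$
\end{tabular}
\end{center}

\begin{prop}\label{positive}
The function $F$ is double-dimer positive.
\end{prop}

\begin{proof}
We only need to consider even $S,T$. If $|S\sd T|\le2$ there is a single pairing, and we give it the value $F(S)F(T)$.

Suppose $S\sd T=Q$ has four elements, and fix $S_0$ for this $Q$ and this value of $S\setminus Q$. Then $F(S)F(T)=p_i$ for the appropriate $i\in Q$. To the noncrossing pairing which joins $i$ to $j$ we give the value $p_ip_j/(p_a+p_c)$, or $0$ if the denominator vanishes. This is symmetric in $i$ and $j$, and by (\ref{wick}) the two values add up to $p_i$.

Finally suppose $T=[6]\setminus S$. The product $F(S)F(T)$ is $2\sqrt3$ if $S$ or $T$ is a side or a short diagonal, and is $0$ otherwise. For each $i$ consider the noncrossing pairing
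\[ \pi_i=\big\{\{i,i+1\},\ \{i-1,i+2\},\ \{i+3,i+4\}\big\}. \]
Let $O_i$ consist of the even sets which contain exactly one element from each of the first two pairs. This is a single orbit under the exchanges in (\ref{dd}). It consists of
\[ \{i-1,i\},\quad \{i+1,i+2\},\quad \{i,i+2\},\quad \{i-1,i+1\} \]
and their complements. Every side and every short diagonal lies in exactly two of the six orbits $O_i$. We can therefore put $F(S,T;\pi_i)=\sqrt3$ for $S\in O_i$, and set all other values to $0$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
The Pfaffian, double-dimer positive function $F$ is not the boundary measurement of any graph with positive edge weights, planar or not. The same holds for every nonnegative function which satisfies the four-term relations and has the same zeros as $F$.
\end{thm}

Extending $F$ by zero gives such an example for every $n\ge6$, since one can delete the extra boundary vertices from a graph.

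\subsection{Admissible graphs}

Call a graph with six boundary vertices \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] Every set of size four is feasible.
\item[(A2)] The three diameters and the set $[6]$ are not feasible.
\item[(A3)] If $|\partial M\sd\partial M'|=4$ and the pairing of $M,M'$ is crossing, then the other two boundary vertices form a diameter, and exactly one of them is in $\partial M$.
\end{enumerate}
These conditions do not involve the weights, and are invariant under rotations and reflections of the hexagon. For planar graphs (A3) is automatic.

\begin{thm}\label{rigid}
Suppose that an admissible graph has a feasible pair. Then there is a boundary vertex $c$ such that the infeasible pairs are exactly the three diameters and the short diagonal $\{c-1,c+1\}$.
\end{thm}

This is proved in Section \ref{structure}. It implies the main theorem, as follows.

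\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $Z$ satisfies the four-term relations and has the same zeros as $F$. Then (A1) and (A2) hold. For (A3), let $\{m,m'\}$ be the complement of $Q=\partial M\sd\partial M'$, and let $R=\partial M\cap\{m,m'\}$. Unless $\{m,m'\}$ is a diameter and $|R|=1$, one of the four sets in (A2) meets $\{m,m'\}$ exactly in $R$. Indeed we can take $[6]$ if $|R|=2$, the diameter through $R$ if $|R|=1$, and a diameter avoiding $m,m'$ if $R$ is empty. One of the products $p_i$ then vanishes, and Lemma \ref{nocross} shows that the pairing is noncrossing. So the graph is admissible. All six short diagonals are feasible, which contradicts Theorem \ref{rigid}.
\end{proof}

\section{Structure of Admissible Graphs}\label{structure}

We first describe one admissible graph, and then show that all the others imitate it.

\subsection{Worked example}

\begin{ex}\label{pentagon}
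The planar graph in Figure \ref{pentfig} consists of a pentagon with a further vertex, called a \emph{port}, attached to each of its corners. In cyclic order, the five ports are joined to the sets of boundary vertices
\[ \{2\},\quad\{3,4\},\quad\{4,5\},\quad\{5,6\},\quad\{6,1\}. \]
In a cover, each port is matched either to its corner or to a boundary vertex, and the remaining corners are matched along the pentagon.

There are only five ports, so $[6]$ is not feasible. Any four boundary vertices can be matched to four ports, and this always extends to a cover. A pair is feasible if and only if it can be matched to two consecutive ports. The pairs for which this fails are the three diameters and $\{1,3\}$. So the graph is admissible, with $c=2$.
\end{ex}

\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray] (0,0) circle (2.6);
\foreach \r/\t in {1/18,2/90,3/162,4/234,5/306}{
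  \coordinate (k\r) at (\t:0.8);
  \coordinate (x\r) at (\t:1.6);
  \draw (k\r)--(x\r);
}
\draw[line width=1.2] (k1)--(k2)--(k3)--(k4)--(k5)--cycle;
\foreach \i/\t in {1/30,2/90,3/150,4/205,5/270,6/335}{
  \coordinate (b\i) at (\t:2.6);
  \node at (\t:2.95) {$\i$};
}
\draw (b1)--(x1) (b2)--(x2) (b3)--(x3);
\draw (x3)--(b4)--(x4)--(b5)--(x5)--(b6)--(x1);
\foreach \r in {1,...,5}{
  \draw[fill=white] (k\r) circle (0.07);
  \draw[fill=black] (x\r) circle (0.07);
}
\foreach \i in {1,...,6}{\draw[fill=white] (b\i) circle (0.07);}
\end{tikzpicture}
\caption{\label{pentfig}An admissible graph. The ports are drawn in black.}
\end{figure}

\subsection{Feasible pairs}

\begin{lemma}\label{empty}
If an admissible graph has a feasible pair, then $\emptyset$ is feasible.
\end{lemma}

\begin{proof}
Suppose that $\{1,j\}$ is feasible with $j\in\{3,5,6\}$. Compare a cover having this boundary with a cover having boundary $[6]\setminus\{2,j\}$. The paths end at $3,4,5,6$, and by (A3) they do not cross. So $j$ is paired with a vertex $j'$ of the other parity. Exchanging along this path shows that $\{1,j'\}$ is feasible, and so $j'\ne4$. Thus if $j$ is $3$ or $5$ then $\{1,6\}$ is feasible, and if $j=6$ then $\{1,3\}$ or $\{1,5\}$ is feasible.

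Together with their mirror images, these statements show that if a vertex lies in a feasible pair, then both sides containing it are feasible. Hence all six sides are feasible.

Now compare covers with boundaries $\{1,2\}$ and $\{4,5\}$. Neither uses $3$ or $6$, so by (A3) the pairing is noncrossing. It does not contain $\{2,4\}$, since an exchange would then make $\{1,4\}$ feasible. So it contains $\{1,2\}$, and an exchange gives a cover with empty boundary.
\end{proof}

\subsection{The skeleton}

A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. We use the following form of the Gallai--Edmonds theorem.

\begin{thm}[{\cite[Theorem 3.2.1]{LovaszPlummer}}]\label{GE}
Suppose that a maximum matching of a graph misses $d$ vertices. Let $D$ be the set of vertices missed by at least one maximum matching, $A$ the set of vertices outside $D$ with a neighbor in $D$, and $C$ the set of remaining vertices. Then the subgraph induced on $D$ has exactly $|A|+d$ components, each of which is factor-critical, and the subgraph induced on $C$ has a perfect matching.
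\end{thm}

Let $G$ be admissible. Attach a path of length two to each boundary vertex, and take its far end as the new boundary vertex. This changes neither the feasible sets nor the pairings, so we may assume that the boundary vertices have degree one.

By (A1) and (A2) we have $d=2$, and all six boundary vertices lie in $D$. A factor-critical graph has no vertex of degree one, so each boundary vertex is a component of $D$ by itself. We call the other $|A|-4$ components \emph{cells}. Let $\delta(K)$ be the set of edges leaving the cell $K$. They all end in $A$.

A cover $M$ uses an odd number $m_K$ of edges of $\delta(K)$. Suppose that it has $m_A$ edges inside $A$ and $m_C$ edges between $A$ and $C$. Note that $m_C$ is even. Counting the vertices of $A$ gives
\begin{equation}\label{count}
|\partial M|=4-\sum_K(m_K-1)-2m_A-m_C.
\end{equation}

The \emph{skeleton} $H$ is obtained from $G$ by deleting $C$ and the edges inside $A$, and shrinking each cell to a point. It is bipartite, with $A$ on one side and the cells and boundary vertices on the other. By (\ref{count}), every set of size four is feasible in $H$.

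We will use two kinds of graphs which lie between $H$ and $G$.
\begin{itemize}
\item The graph $H+xy$ has one extra edge between vertices $x,y\in A$. Here we require that $xy$ is an edge of $G$, or else that $G$ has edges $xu,yv$ with $u,v\in C$ distinct such that $C\setminus\{u,v\}$ has a perfect matching.
\item The graph $G(K,B)$, for a cell $K$ and a set $B\subset\delta(K)$, is defined like $H$, except that $K$ is not shrunk and the edges of $\delta(K)\setminus B$ are deleted.
\end{itemize}

\begin{lemma}\label{lift}
A set which is feasible in one of these graphs is feasible in $G$. Both graphs satisfy \emph{(A2)} and \emph{(A3)}.
\end{lemma}

\begin{proof}
We lift each cover to a cover of $G$ with the same boundary. In a shrunk cell which is entered at the vertex $u$, use a fixed perfect matching of the cell minus $u$. In $C$ use a fixed perfect matching. The exception is when $xy$ is used and stands for $xu,yv$, in which case we use these two edges and a fixed perfect matching of $C\setminus\{u,v\}$.

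If two covers enter a cell at different vertices, then inside the cell their lifts differ by a path between these vertices, together with some cycles. The same holds for $u,v$ in $C$. So lifting also preserves the pairing of two covers.
\end{proof}

\begin{lemma}\label{active}
If $M_0$ is a cover of $G$ with $|\partial M_0|=2$, then $m_K=3$ for exactly one cell $K$, and $m_A=m_C=0$.
\end{lemma}

\begin{proof}
By (\ref{count}), the alternatives are $m_A=1$ and $m_C=2$. In either case $M_0$ gives a cover of a graph $H+xy$, which is admissible by Lemma \ref{lift}. The empty set is not feasible in $H+xy$, since by (\ref{count}) that would take two edges inside $A$. This contradicts Lemma \ref{empty}.
\end{proof}

We call a cell \emph{active} if it arises in this way from some $M_0$.

\subsection{Five ports}

Fix $M_0$ and its cell $K$. In $H$, split the vertex $K$ into vertices of degree one, one for each edge of $\delta(K)$. Call a subset of $[6]\sqcup\delta(K)$ \emph{independent} if some matching covers it together with all the cells other than $K$. This defines a matroid $\N_K$, which is a contraction of a transversal matroid and so is representable over $\R$ \cite{Oxley}. There are $|A|-5$ other cells, so the rank is at most $5$. By (A1), each set $S\subset[6]$ of size four extends to a basis $S\cup\{e\}$ with $e\in\delta(K)$.

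The three edges of $M_0\cap\delta(K)$ are independent. Extend them to a maximal independent subset $B$ of $\delta(K)$.

\begin{lemma}\label{five}
The graph $G(K,B)$ is admissible, and $\partial M_0$ is feasible in it. We have $|B|=5$, and $G(K,B)$ has a cover $M$ with $\partial M=\emptyset$ and $B\subset M$.
\end{lemma}

\begin{proof}
Since $B$ spans $\delta(K)$, each set $S$ of size four extends to a basis $S\cup\{e\}$ with $e\in B$. Since $K$ is factor-critical, this basis gives a cover of $G(K,B)$ with boundary $S$. So (A1) holds, and $G(K,B)$ is admissible by Lemma \ref{lift}. The cover $M_0$ gives a cover of it. By Lemma \ref{empty} there is a cover $M$ with empty boundary, and by (\ref{count}) it uses five edges of $B$.
\end{proof}

We identify the edges of $B$ with their ends in $A$, and call these the \emph{ports}. Let $\Gamma$ be the graph on $B$ in which $x$ and $y$ are adjacent if $K$ has a perfect matching after deleting the ends of the other three edges of $B$.

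\begin{lemma}\label{degree}
Every port has at least two neighbors in $\Gamma$.
\end{lemma}

\begin{proof}
Let $x,z$ be distinct ports. Inside $K$, compare $M$ with a perfect matching of $K$ minus the end of $z$. They differ by cycles and by two paths, which pair up the ends of the other four edges of $B$. Changing $M$ along the path from $x$ shows that $x$ has a neighbor other than $z$. Since $z$ was arbitrary, $x$ has at least two neighbors.
\end{proof}

Represent $\N_K$ in $\R^B$ so that $B$ is the standard basis. The boundary vertices give the rows of a $6\times5$ matrix, and any four rows are linearly independent. Let $\phi_x\in\R^6$ be the column of the port $x$, and let $N_x=\supp\,\phi_x$. The minor with rows $S$ and columns $X$ is nonzero if and only if $S\cup(B\setminus X)$ is a basis. In particular:
\begin{quote}
a pair $S$ is feasible in $G(K,B)$ if and only if, for some edge $xy$ of $\Gamma$, the minor with rows $S$ and columns $x,y$ is nonzero.
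\end{quote}

The minors can also be read off from paths. In $H-K$, direct the edges of $M$ away from $A$, and all other edges towards $A$. The boundary vertices are sources and the ports are sinks. Comparing a matching with $M$, we see that the minor with rows $S$ and columns $X$ is nonzero if and only if there are vertex-disjoint directed paths from $S$ onto $X$. The matching is obtained by changing $M$ along these paths. Thus $N_x$ is the set of boundary vertices from which $x$ can be reached.

\subsection{The pentagon}

We now determine the sets $N_x$. Condition (A3) enters through the next two lemmas.

\begin{lemma}\label{plane}
Let $xy$ be an edge of $\Gamma$ such that $\phi_x,\phi_y$ span a plane $\Pi$, and suppose that $N_x\cup N_y$ contains the diameter $\{1,4\}$. Then $\Pi$ contains a nonzero vector $w$ with the following properties.
\begin{enumerate}
\item The support of $w$ is contained in $\{2,3\}$ or in $\{5,6\}$.
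\item If $w_j\ne0$ then $j+3\notin N_x\cup N_y$.
\item Every vector of $\Pi$ which is not a multiple of $w$ is nonzero at both $1$ and $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A2), the minors of $(\phi_x,\phi_y)$ on diameters vanish. So rows $1$ and $4$ of this matrix are nonzero and proportional. Let $w$ span the line in $\Pi$ on which these two coordinates vanish. This gives the third property.

Suppose that $w_b\ne0$ and $w_d\ne0$, with $b\in\{2,3\}$ and $d\in\{5,6\}$. Then the minors on $\{1,b\}$ and $\{4,d\}$ are nonzero, so there are covers with these two boundaries which agree on $K$ and on $B$. Their paths lie in the bipartite graph $H-K$, so each path joins a vertex of $\{1,b\}$ to a vertex of $\{4,d\}$. If $b$ is joined to $4$, then an exchange makes $\{1,4\}$ feasible. Otherwise the pairing is $\{1,4\},\{b,d\}$. This is crossing, and the other two boundary vertices are uncovered, contrary to (A3). The first property follows.

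If $w_j\neq0$, then $w_{j+3}=0$ by the first property. A vector of $\Pi$ which is nonzero at $j+3$ would then give a nonzero minor on the diameter $\{j,j+3\}$. This proves the second property.
\end{proof}

\begin{lemma}\label{chords}
Let $xy$ be an edge of $\Gamma$, and let $i,i',j,a,b,m$ be the six boundary vertices in some order. Suppose that $i,i'\in N_x$, that $j,a,b\notin N_x$, and that $j\in N_y$. If $\{i,i'\}$ crosses $\{a,b\}$, then $\{j,m\}$ is a diameter.
\end{lemma}

\begin{proof}
The rows $j,a,b$ are independent, they vanish in column $x$, and they do not all vanish in column $y$. So there are disjoint directed paths from $\{j,a,b\}$ onto a set of three ports which contains $y$ and not $x$. Also choose directed paths $P$ from $i$ to $x$, $P'$ from $i'$ to $x$, and $P''$ from $j$ to $y$.

Let $U$ be the set of vertices from which $x$ can be reached. The paths $P,P'$ lie in $U$, and every directed path starting at $j$, $a$ or $b$ avoids $U$.

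Changing $M$ along $P'$ and $P''$ gives a cover $M_1$ with boundary $\{i',j\}$. Here we complete the matching inside $K$ using the fact that $xy$ is an edge of $\Gamma$. Changing $M$ along $P$ and the three disjoint paths gives a cover $M_2$ with boundary $\{i,j,a,b\}$. Here we use the fact that $K$ is factor-critical.

The edges of $M_1\sd M_2$ which meet $U$ are exactly those of $P\sd P'$. So one path of $M_1\sd M_2$ joins $i$ to $i'$, and the other joins $a$ to $b$. The claim now follows from (A3).
\end{proof}

\begin{prop}\label{shape}
There is a boundary vertex $c$ such that $\Gamma$ is a $5$-cycle, along which the sets $N_x$ are
\[ \{c\},\quad\{c+1,c+2\},\quad\{c+2,c+3\},\quad\{c+3,c+4\},\quad\{c+4,c+5\}. \]
The set $[6]\setminus\{c\}$ is the only subset of $[6]$ of size five which is dependent in $\N_K$.
\end{prop}

\begin{proof}
Let $\Lambda\subset\R^6$ be the span of the five columns. We first show that it has dimension $5$. Since $\partial M_0$ is feasible, the columns of some edge $xy$ of $\Gamma$ span a plane. This plane contains a nonzero vector with at most two nonzero entries. That follows from Lemma \ref{plane} if $N_x\cup N_y$ contains a diameter, and otherwise from $|N_x\cup N_y|\le3$. If $\Lambda$ had dimension $4$, its projection to any four coordinates would be an isomorphism, and no such vector could exist.

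So the columns are independent and $\Lambda=h^\perp$, where $h$ is the linear relation among the six rows. Any four rows are independent, so $h$ has at most one zero entry. Consequently, for any set $\tau\subset[6]$ with at least two elements,
\begin{equation}\label{dim}
\dim\{v\in\Lambda:\supp\, v\subset\tau\}=|\tau|-1.
\end{equation}
By Lemma \ref{degree} each port $x$ has two neighbors $y,y'$. The planes $\Pi=\langle\phi_x,\phi_y\rangle$ and $\Pi'=\langle\phi_x,\phi_{y'}\rangle$ are distinct.

\emph{No $N_x$ contains a diameter.} Suppose that $\{1,4\}\subset N_x$, and let $w\in\Pi$ and $w'\in\Pi'$ be given by Lemma \ref{plane}. They are not proportional, since $\Pi=\langle\phi_x,w\rangle$ and $\Pi'=\langle\phi_x,w'\rangle$. By (\ref{dim}), one of them is supported in $\{2,3\}$ and the other in $\{5,6\}$. At most one of the supports is a single point, because $h$ has at most one zero. By symmetry we may assume that $\supp\, w=\{2,3\}$ and $\supp\, w'\subset\{5,6\}$.

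Choose $j\in\supp\, w'$. Let $a=j-3$, and let $b$ be the other element of $\{5,6\}$. By the second property in Lemma \ref{plane}, none of $j,a,b$ lies in $N_x$. Since $w'_j\ne0$, we must have $j\in N_{y'}$. The pairs $\{1,4\}$ and $\{a,b\}$ cross, and the vertex opposite to $j$ is $a$ rather than the sixth vertex. This contradicts Lemma \ref{chords}.

\emph{For each edge $xy$, the set $N_x\cup N_y$ has three elements and contains no diameter.} If it contained a diameter then, by the third property in Lemma \ref{plane}, so would one of $N_x,N_y$. So it has at most three elements, and by (\ref{dim}) it has at least three.

By (\ref{dim}) again, the plane $\Pi$ is determined by the set $N_x\cup N_y$. So $N_x$ lies in two different triples, and $|N_x|\le2$.

\emph{No $N_x$ is a short diagonal.} Suppose that $N_x=\{1,3\}$. The only triples containing it with no diameter are $\{1,2,3\}$ and $\{1,3,5\}$, so both occur. Hence $5\in N_y$ for some neighbor $y$. This contradicts Lemma \ref{chords}, with $j=5$, $\{a,b\}=\{2,4\}$ and $m=6$.

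Each $N_x$ is therefore a point or a side, and by (\ref{dim}) the five sets are distinct. If $h$ had no zero entry, all five would be sides. They would form a path, and a side at the end of this path would have at most one neighbor in $\Gamma$, contrary to Lemma \ref{degree}.

So $h_c=0$ for exactly one $c$, which gives the last assertion of the proposition. The only point which can occur as $N_x$ is $\{c\}$, and no side containing $c$ is the support of a vector in $\Lambda$. The five sets are thus the ones listed. The union of two of them is a triple with no diameter only when they are cyclically consecutive in the list. By Lemma \ref{degree}, $\Gamma$ is the whole $5$-cycle.
\end{proof}

Two of the sets $N_x$ share at most one element, so each $2\times2$ minor has at most one nonzero term. The feasible pairs of $G(K,B)$ are therefore computed exactly as in Example \ref{pentagon}. They are all pairs except the diameters and $\{c-1,c+1\}$. The last assertion of Proposition \ref{shape} shows that $c$ depends only on $K$, and we write it as $c(K)$.

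\subsection{Comparing two cells}

\begin{lemma}\label{same}
If $K$ and $K'$ are active cells, then $c(K)=c(K')$.
\end{lemma}

\begin{proof}
Assume that $K\ne K'$, and use the cover $M$, the ports, and the directed graph $H-K$ associated with $K$.

Let $U'$ be the set of cells which can be reached from $K'$, including $K'$ itself, and let $r$ be the number of ports which can be reached from $K'$. A neighbor of $U'$ in $H$ is either matched by $M$ to a cell of $U'$, or is one of these ports. So $U'$ has at most $|U'|+r$ neighbors. On the other hand, Lemma \ref{five} applied to $K'$ gives a cover which uses five edges at $K'$ and one edge at every other cell. So $U'$ has at least $|U'|+4$ neighbors, and $r\ge4$. By Proposition \ref{shape}, a boundary vertex reaches at most two ports. It follows that no boundary vertex reaches $K'$.

Now let $S=[6]\setminus\{c(K)\}$, and let $U$ consist of $S$ and the cells which can be reached from $S$. We have just seen that $K'\notin U$. A neighbor of $U$ is either matched by $M$ to one of the $|U|-5$ cells in $U$, or is one of the four ports reached from $S$. So $U$ has fewer than $|U|$ neighbors, and no matching covers it. Hence $S$ is dependent in $\N_{K'}$, and Proposition \ref{shape} gives $c(K')=c(K)$.
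\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Since some pair is feasible, Lemma \ref{active} shows that there is an active cell. By Lemma \ref{same} all active cells have the same vertex $c$. If $M_0$ is any cover with $|\partial M_0|=2$, then $\partial M_0$ is feasible in the corresponding graph $G(K,B)$, and so is not $\{c-1,c+1\}$. Every other pair which is not a diameter is feasible in $G(K,B)$, and hence in $G$ by Lemma \ref{lift}.
\end{proof}

\section{Monomers and Limits}

\subsection{Windable functions}

The \emph{matchings circuits} of \cite{McQuillan} also allow an internal vertex $v$ to be left uncovered, with a weight $\lambda_v\ge0$. Correspondingly, in the definition of a windable function one asks for (\ref{dd}) with arbitrary partitions of $S\sd T$ into pairs and singletons. A double-dimer positive function is clearly windable.

\begin{cor}\label{windcor}
There is an integer-valued windable function of six variables which satisfies the matchgate identities and has no matchings circuit.
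\end{cor}

\begin{proof}
Multiply the even-numbered rows and columns of $Y$ by $\sqrt3$. The entries above the diagonal become $0$, $1$ and $3$. Each $F(S)$ is multiplied by a positive factor for every element of $S$, which preserves the zeros and double-dimer positivity. Call the new function $F'$.

Suppose that a matchings circuit has $F'$ as its weight function. Since $F'$ is supported on even sets, the number of uncovered internal vertices has the same parity in all contributing configurations. A chain of triangles, with a pendant edge if necessary, gives a graph with any desired number of terminals in which each set of terminals of this parity can be deleted to leave exactly one perfect matching. Join each internal vertex $v$ with $\lambda_v>0$ to its own terminal, by an edge of weight $\lambda_v$, and make the terminals internal. The resulting graph has boundary measurement $F'$, contrary to Theorem \ref{main}.
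\end{proof}

\subsection{Limits}

Our proof uses the exact vanishing of four values of $F$, both in Lemma \ref{nocross} and in applying Theorem \ref{GE}. It does not exclude a sequence of larger and larger graphs whose boundary measurements converge to $F$. We expect that there is none.

\begin{conj}
The function $F$ is not a limit of boundary measurements of graphs with positive edge weights.
\end{conj}

If the conjecture is true, then boundary measurements satisfy inequalities which follow neither from the nonnegativity of the Pfaffians nor from the double-dimer model, even on the set of Pfaffian functions. If it is false, then Theorem \ref{main} shows that the set of boundary measurements is not closed. Whether this set is closed was asked in \cite[Section 8]{BGJRZ}.

\end{document}
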